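# Data compression of log-concave sources at every distortion and finite blocklength

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies lossy compression, under mean-square error, of an arbitrary random vector in $\mathbb R^n$ with a log-concave density. No independence, stationarity, mixing or smoothness is assumed, and the distortion $d$ is arbitrary. We show that the logarithm of the minimum code size is within $O(\sqrt n)$ of the $d$-entropy of the source, with a constant that depends only on the excess distortion probability. The order $\sqrt n$ is optimal. Geometrically, the numbers of equal balls needed to cover 1% and 99% of a convex body differ by a factor of at most $e^{C\sqrt n}$.

We also show that the variance of the $\mathsf d$-tilted information never exceeds $2n$. These results extend the concentration of information for log-concave densities to lossy compression.

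Finally, we determine the role of Shannon's rate-distortion function. It equals the convex envelope of the $d$-entropy up to $O(\sqrt n\log n)$, which yields a coding theorem with a strong converse for every stationary log-concave process, ergodic or not. Without stationarity, it can underestimate the required number of bits by an amount linear in $n$.

## I. Introduction

For a stationary memoryless source, the minimum rate compatible with blocklength $n$ and probability $\epsilon$ of exceeding distortion $d$ satisfies, under regularity conditions [1], [2],
$$
R(n,d,\epsilon)=R(d)+\sqrt{\frac{\mathcal V(d)}{n}}\,Q^{-1}(\epsilon)+O\!\left(\frac{\log n}{n}\right). \tag{1}
$$
Here $Q$ is the Gaussian tail function, and $R(d)$ and $\mathcal V(d)$ are the mean and variance of the single-letter $\mathsf d$-tilted information. For real-valued sources with memory, such expansions are known in the Gaussian case [3], [4], where a rotation makes the coordinates independent. Formulas for arbitrary sources [5] give no estimate of the size of the fluctuations.

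Kostina [6, Sec. IV-B] proposed log-concavity as a substitute for independence. For log-concave densities satisfying a smoothness condition, she showed that $R(n,d,\epsilon)$ is within $O(1/\sqrt n)+O(\sqrt d)$ of the Shannon lower bound. At a fixed distortion the second term dominates, so this does not decide whether the $1/\sqrt n$ law holds, or even whether there is a strong converse. The obstacle is that the Shannon lower bound is generally not tight at fixed $d$, and the optimal reproduction distribution is unknown.

This paper proves the $1/\sqrt n$ law for all log-concave sources at all distortions. For $X\in\mathbb R^n$, let $M^\star(d,\epsilon)$ be the smallest size of a codebook $\mathcal C\subset\mathbb R^n$ with
$$
\mathbb P\Big[\min_{c\in\mathcal C}\|X-c\|^2>nd\Big]\le\epsilon ,
$$
so that $R(n,d,\epsilon)=\frac1n\log M^\star(d,\epsilon)$. The $d$-entropy [7] and the rate-distortion function of $X$ are
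$$
\mathbb H_X(d)=\inf_{q:\ \|X-q(X)\|^2\le nd\text{ a.s.}}H(q(X)),\qquad
\mathbb R_X(d)=\inf_{P_{Y|X}:\ \mathbb E\|X-Y\|^2\le nd}I(X;Y).
$$
Our main result, Theorem 3, states that for every log-concave $X$, every $d>0$ and every $0<\epsilon<1$,
$$
\boxed{\;-C\sqrt n\,\log\frac{e}{1-\epsilon}\;\le\;\log M^\star(d,\epsilon)-\mathbb H_X(d)\;\le\;C\sqrt{\frac n\epsilon}\;} \tag{2}
$$
where $C$ is a universal constant. By (1), the order $\sqrt n$ cannot be improved even for white Gaussian noise. Some assumption on the source is needed: for an equal mixture of $\mathcal N(0,\mathsf I)$ and $\mathcal N(0,2\mathsf I)$ with $d<1$, the dependence on $\epsilon$ is of order $n$.

The informational counterpart of (2) is Theorem 2:
$$
\operatorname{Var}[\jmath_X(X,d)]\le 4d\,|\mathbb R_X'(d)|\le 2n . \tag{3}
$$

It is natural to expect that $\mathbb H_X(d)$ in (2) can be replaced by $\mathbb R_X(d)$. It cannot. Theorem 4 shows that $\mathbb R_X$ is essentially the convex envelope of $\mathbb H_X$, and Theorem 5 exhibits log-concave sources for which the two differ by order $n$.

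The closest earlier results concern the two ends of the distortion range. At high resolution the relevant random variable is $-\log f_X(X)$. Bobkov and Madiman [8] proved that it concentrates at scale $\sqrt n$. The sharp bound $n$ on its variance is due to Nguyen and to Wang; see Fradelizi, Madiman and Wang [9]. At zero rate the relevant random variable is $\|X-\mathbb EX\|^2$. Its concentration is the thin-shell problem, solved by Klartag and Lehec [10], with sharp forms in [11], [12].

We use two tools from the thin-shell literature, stated as Lemmas 1 and 2. The new observation is that they can be applied to different measures: the first to the source, and the second to the source conditioned on its optimal description. That conditional law is again log-concave, and optimality forces it to be centered at the reproduction point. This gives (3). To obtain (2), we compare the resulting variance bound with the gain from one additional bit. The comparison yields a quadratic recursion for a bounded quantity, and such a recursion can run for only $O(\sqrt n)$ steps.

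Logarithms are natural. A random vector is called log-concave if it has a log-concave density. The Euclidean, operator and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$. The letters $c,C$ denote positive universal constants that may change from line to line. Since invertible linear maps preserve log-concavity, Theorems 2–4 also hold for weighted mean-square error.

Section II proves the variance inequality on which the paper rests. Section III establishes (3), and Section IV establishes (2). Section V compares the $d$-entropy with the rate-distortion function.

## II. A variance inequality

### A. Two tools from convex geometry

The first tool is the $H^{-1}$ inequality, which originates in [13]. The form below combines [14, Prop. 10] with the density of smooth compactly supported functions in the Sobolev space of a log-concave measure, also proved in [14]. We write $\nabla\xi$ for the Jacobian matrix of a vector field $\xi$.

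**Lemma 1** (Barthe and Klartag [14]). *Let $X$ be log-concave. Let $u$ be locally Lipschitz, with $u(X)$ and $\|\nabla u(X)\|$ square integrable and $\mathbb E\nabla u(X)=0$. If*
$$
\mathbb E\langle\nabla u(X),\xi(X)\rangle\le S\,\big(\mathbb E\|\nabla\xi(X)\|_F^2\big)^{1/2}
\quad\text{for all }\xi\in C_c^\infty(\mathbb R^n;\mathbb R^n),
$$
*then $\operatorname{Var}[u(X)]\le S^2$.*

The second tool is the estimate behind the sharp thin-shell inequality [11], [12]. Because it is recent, its proof is reproduced in the Appendix.

**Lemma 2.** *Let $Z$ be log-concave with covariance matrix $A$. For all $\xi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$,*
$$
\big|\mathbb E\langle Z-\mathbb EZ,\xi(Z)\rangle\big|\le\sqrt2\,\|A\|_F\,\big(\mathbb E\|\nabla\xi(Z)\|_F^2\big)^{1/2}.
$$

### B. Conditioning on a description

**Theorem 1.** *Let $X$ be log-concave, let $Y$ be jointly distributed with $X$, and let $s$ be a bounded real function. Suppose that $X$ is log-concave given $Y=y$ for almost every $y$ with $s(y)\neq0$. Put $A_Y=\operatorname{Cov}(X|Y)$. If $u$ is locally Lipschitz, $u(X)$ is square integrable, and*
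$$
\nabla u(X)=\mathbb E\big[s(Y)\,(X-\mathbb E[X|Y])\,\big|\,X\big]\quad\text{a.s.}, \tag{4}
$$
*then*
$$
\operatorname{Var}[u(X)]\le 2\,\mathbb E\big[s(Y)^2\|A_Y\|_F^2\big]. \tag{5}
$$

*Proof.* By (4), $\nabla u(X)$ is square integrable and has mean zero. Apply Lemma 2 conditionally on $Y$, and then the Cauchy–Schwarz inequality:
$$
\begin{aligned}
\mathbb E\langle\nabla u(X),\xi(X)\rangle
&=\mathbb E\big[s(Y)\langle X-\mathbb E[X|Y],\xi(X)\rangle\big]\\
&\le\sqrt2\,\mathbb E\Big[|s(Y)|\,\|A_Y\|_F\,\mathbb E\big[\|\nabla\xi(X)\|_F^2\,\big|\,Y\big]^{1/2}\Big]\\
&\le\big(2\,\mathbb E[s(Y)^2\|A_Y\|_F^2]\big)^{1/2}\big(\mathbb E\|\nabla\xi(X)\|_F^2\big)^{1/2}.
\end{aligned}
$$
Lemma 1 completes the proof. ∎

The covariance of $X$ itself does not appear in (5). This is why the bounds below are uniform in the resolution.

*Example.* Taking $Y$ constant and $s=2$ returns the thin-shell inequality
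$$
\operatorname{Var}\big[\|X-\mathbb EX\|^2\big]\le8\|\operatorname{Cov}(X)\|_F^2. \tag{6}
$$

## III. The dispersion of a log-concave source

We recall the solution of the rate-distortion problem [15]. For each $\lambda>0$ there is a probability measure $\pi$ on $\mathbb R^n$ such that the function
$$
J(x)=-\log\int e^{-\lambda\|x-y\|^2}\,\pi(dy)
$$
satisfies
$$
\mathbb E\,e^{J(X)-\lambda\|X-y\|^2}\le1\quad\text{for all }y,\ \text{with equality for }\pi\text{-a.e. }y. \tag{7}
$$
The test channel
$$
P_{Y|X=x}(dy)=e^{J(x)-\lambda\|x-y\|^2}\pi(dy) \tag{8}
$$
has output law $\pi$ and minimizes $I(X;Y)+\lambda\mathbb E\|X-Y\|^2$. The minimum is
$$
F(\lambda)=\mathbb EJ(X)=\min_{d}\{\mathbb R_X(d)+\lambda nd\}. \tag{9}
$$
For $0<d<d_{\max}=\frac1n\operatorname{tr}\operatorname{Cov}(X)$, the channel attaining $\mathbb R_X(d)$ has the form (8), with $\lambda=|\mathbb R_X'(d)|/n$ and $\mathbb E\|X-Y\|^2=nd$. The $\mathsf d$-tilted information is $\jmath_X(x,d)=J(x)-\lambda nd$.

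**Theorem 2.** *Let $X\in\mathbb R^n$ be log-concave. For every $\lambda>0$,*
$$
\operatorname{Var}[J(X)]\le4\lambda\,\mathbb E\|X-Y\|^2\le2n. \tag{10}
$$
*In particular, (3) holds for all $0<d<d_{\max}$.*

*Proof.* The density of $X$ given $Y=y$ is
$$
f_X(x)\,e^{J(x)-\lambda\|x-y\|^2}
=\frac{f_X(x)\,e^{2\lambda\langle x,y\rangle-\lambda\|y\|^2}}{\int e^{2\lambda\langle x,y'\rangle-\lambda\|y'\|^2}\pi(dy')}.
$$
The denominator is log-convex in $x$, whatever $\pi$ may be. So this density is log-concave.

Fix $y$ for which equality holds in (7). Applying (7) at $y+v$ gives
$$
\mathbb E\big[e^{2\lambda\langle X-y,v\rangle}\,\big|\,Y=y\big]\le e^{\lambda\|v\|^2}\quad\text{for all }v.
$$
Expanding to second order at $v=0$, we obtain the centroid and stability conditions (cf. [16])
$$
\mathbb E[X|Y]=Y,\qquad A_Y\preceq\frac1{2\lambda}\mathsf I. \tag{11}
$$

The function $J$ is smooth and nonnegative. By Jensen's inequality it grows at most quadratically, since (11) shows that $\pi$ has a finite second moment. Differentiation gives $\nabla J(X)=2\lambda\,\mathbb E[X-Y|X]$. Theorem 1 with $s=2\lambda$, followed by (11), yields
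$$
\operatorname{Var}[J(X)]\le8\lambda^2\,\mathbb E\|A_Y\|_F^2\le4\lambda\,\mathbb E\operatorname{tr}A_Y\le2n.
$$
Finally, $\mathbb E\operatorname{tr}A_Y=\mathbb E\|X-Y\|^2$. ∎

Theorem 2 does not imply (2). It controls the sum of the information density and $\lambda\|X-Y\|^2$, whereas a code must meet the rate and distortion constraints separately. We therefore apply Theorem 1 directly to codebooks.

## IV. Nonasymptotic analysis of the minimum code size

Throughout this section, $X$ is log-concave and is scaled so that $nd=1$.

### A. The gain from one bit

For a finite codebook $\mathcal C$, define the distortion margin and its best average value:
$$
u_{\mathcal C}(x)=\Big(1-\min_{c\in\mathcal C}\|x-c\|^2\Big)_+,\qquad
U(M)=\max_{|\mathcal C|\le M}\mathbb E\,u_{\mathcal C}(X)\in(0,1].
$$
The maximum exists. Indeed, the objective extends continuously to codewords in the one-point compactification of $\mathbb R^n$, and a codeword at infinity contributes nothing.

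A *cell system* is a finite family $\mathcal S=\{S_i\}$ of convex sets of positive probability whose pairwise intersections have probability zero. It need not cover the space. Write
$$
p_i=\mathbb P[X\in S_i],\qquad A_i=\operatorname{Cov}(X|X\in S_i),\qquad a_i=\|A_i\|_{\rm op},
$$
and put
$$
p(\mathcal S)=\sum_ip_i,\qquad e(\mathcal S)=\sum_ip_i\operatorname{tr}A_i.
$$
Using the centroids of the cells as codewords shows that
$$
U(|\mathcal S|)\ge p(\mathcal S)-e(\mathcal S). \tag{12}
$$
Conversely, a codebook defines a cell system: intersect each Voronoi cell with the unit ball around its codeword, and discard sets of probability zero. Then $1-p(\mathcal S)$ is the excess distortion probability of the codebook, and $\operatorname{tr}A_i\le1$ for all $i$.

The next lemma quantifies the splitting step familiar from quantizer design [17].

**Lemma 3.** *Every cell system $\mathcal S$ has a refinement $\mathcal S'$ with $|\mathcal S'|=2|\mathcal S|$, $p(\mathcal S')=p(\mathcal S)$ and*
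$$
e(\mathcal S)-e(\mathcal S')\ge\frac19\sum_ip_ia_i\ge\frac{e(\mathcal S)}{9n}. \tag{13}
$$
*Consequently, if $M$ unit balls cover probability at least $\delta$, then*
$$
U(2^kM)\ge\frac{\delta k}{18n},\qquad k=1,\dots,n. \tag{14}
$$

*Proof.* Condition on $X\in S_i$, and let $c_i$ be the centroid. Let $v$ be a unit top eigenvector of $A_i$, and put $Z=\langle X-c_i,v\rangle$. This variable is log-concave, with mean zero and variance $a_i$. By (6), $\mathbb EZ^4\le9a_i^2$. Hölder's inequality gives
$$
(\mathbb E|Z|)^2\ge\frac{(\mathbb EZ^2)^3}{\mathbb EZ^4}\ge\frac{a_i}9.
$$
Split $S_i$ according to the sign of $Z$. Reproducing the two halves by $c_i\pm(\mathbb E|Z|)v$ lowers the conditional squared error by $(\mathbb E|Z|)^2$, and their centroids do at least as well. Since $a_i\ge\operatorname{tr}A_i/n$, this proves (13).

For (14), start from the cell system of the given codebook, which has $p\ge\delta$ and $e\le p$. Split it $k$ times. By (12),
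$$
U(2^kM)\ge p\Big(1-\big(1-\tfrac1{9n}\big)^k\Big)\ge\frac{\delta k}{18n}.\qquad\blacksquare
$$

**Lemma 4.** *Let $\mathcal C$ attain $U=U(M)$, and let $1-p$ be its excess distortion probability. Then $U\le p$ and*
$$
81\,\big(U(2M)-U(M)\big)\ge\frac{1-p}{p}\,U^2+\frac{p-U}{n}. \tag{15}
$$

*Proof.* Let $\mathcal S$ be the cell system of $\mathcal C$. Let $c_i$ be the codeword of $S_i$ and $\bar c_i$ its centroid. Then
$$
U=p-e(\mathcal S)-\sum_ip_i\|c_i-\bar c_i\|^2.
$$
Comparing with (12), we see that $c_i=\bar c_i$ and $U=p-e(\mathcal S)$.

Put $\Delta=U(2M)-U(M)$. By (12) and (13),
$$
9\Delta\ge\sum_ip_ia_i\ge\frac{p-U}{n}. \tag{16}
$$

The function $u_{\mathcal C}$ is bounded and Lipschitz. Almost surely, its gradient is $-2(X-c_i)$ on $S_i$ and zero outside the cells. Let $Y=i$ on $S_i$ and $Y=0$ outside the cells, and take $s(y)=-2\cdot1\{y\ne0\}$. The cells are convex, so Theorem 1 applies. The uncovered set need not be convex, because $s$ vanishes there. Since $\|A_i\|_F^2\le a_i\operatorname{tr}A_i\le a_i$,
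$$
\operatorname{Var}[u_{\mathcal C}(X)]\le8\sum_ip_i\|A_i\|_F^2\le8\sum_ip_ia_i\le72\Delta. \tag{17}
$$

On the other hand, $u_{\mathcal C}(X)$ vanishes outside an event of probability $p$. By Cauchy–Schwarz, $\mathbb E u_{\mathcal C}(X)^2\ge U^2/p$, so its variance is at least $(1-p)U^2/p$. Adding (16) and (17) gives (15). ∎

Thus, as long as some probability remains uncovered, each additional bit raises the margin by an amount proportional to its square.

### B. The main theorem

**Theorem 3.** *There is a universal constant $C$ such that (2) holds for all $n\ge1$, all log-concave $X\in\mathbb R^n$, all $d>0$ and all $0<\epsilon<1$.*

Put $m=\log M^\star(d,\frac12)$. We first prove (2) with $m$ in place of $\mathbb H_X(d)$, and then compare these two quantities.

We use an elementary fact. Suppose that $U_0,\dots,U_N\in(0,1]$ and $U_{j+1}\ge U_j+\beta U_j^2$ for $j<N$, where $0<\beta\le1$. Then $1/U_j-1/U_{j+1}\ge\beta/2$, so
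$$
N\le\frac{2}{\beta U_0}. \tag{18}
$$

*Proof of the achievability part.* We show that
$$
\log M^\star(d,\epsilon)\le m+C\sqrt{n/\epsilon}. \tag{19}
$$
For an integer $1\le k\le n$, let $M_j=2^{j+k}M^\star(d,\frac12)$ and $U_j=U(M_j)$. By (14), $U_0\ge k/(36n)$. Let $N$ be the least $j\ge0$ with $M_j\ge M^\star(d,\epsilon)$. Then
$$
\log M^\star(d,\epsilon)\le m+(k+N)\log2.
$$
For $j<N$, Lemma 4 applies at $M_j$ with $1-p>\epsilon$.

If $\epsilon\ge1/n$, take $k=\lceil\sqrt{n/\epsilon}\,\rceil$. By (15), $U_{j+1}\ge U_j+\epsilon U_j^2/81$ for $j<N$. Hence (18) gives $N\le Cn/(\epsilon k)\le C\sqrt{n/\epsilon}$.

If $\epsilon<1/n$, take $k=n\le\sqrt{n/\epsilon}$, so that $U_j\ge1/36$. For $j<N$, (15) gives
$$
U_{j+1}-U_j\ge c\Big(1-p+\frac{p-U_j}{n}\Big)\ge\frac c2\Big(\epsilon+\frac{1-U_j}{n}\Big).
$$
The quantity $1-U_j+n\epsilon$ therefore shrinks by a factor of at least $1-c/(2n)$ at each step. It always lies in $[n\epsilon,2]$, so
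$$
N\le Cn\log\frac{2}{n\epsilon}\le C\sqrt{n/\epsilon}.
$$
This proves (19). ∎

*Proof of the converse part.* We show that if $M$ unit balls cover probability at least $\delta\in(0,1]$, then
$$
m\le\log M+C\sqrt n\,\log\frac e\delta. \tag{20}
$$
Take $k=\lceil\sqrt n\,\rceil$, $M_j=2^{j+k}M$ and $U_j=U(M_j)$. By (14), $U_0\ge\delta/(18\sqrt n)$. Let $N$ be the least $j\ge0$ with $M_j\ge M^\star(d,\frac12)$.

For $j<N$ we have $p<\frac12$ in Lemma 4, and therefore
$$
81(U_{j+1}-U_j)\ge\frac{U_j^2}{2p}+\frac{p-U_j}{n}\ge\max\Big\{U_j^2,\ \frac{U_j}{4\sqrt n}\Big\}. \tag{21}
$$
To verify the bound $U_j/(4\sqrt n)$, note that the middle expression is at least $U_j/4$ if $p<2U_j$. Otherwise it is at least $U_j^2/(2p)+p/(2n)\ge U_j/\sqrt n$.

By that bound, at most $C\sqrt n\log(e/\delta)$ indices $j<N$ have $U_j<1/\sqrt n$. By the bound $U_j^2$ in (21) and by (18), at most $162\sqrt n$ indices $j<N$ have $U_j\ge1/\sqrt n$. Since $m\le\log M+(k+N)\log2$, (20) follows. Taking $\delta=1-\epsilon$ gives the lower bound in (2) with $m$ in place of $\mathbb H_X(d)$. ∎

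*Proof that $|\mathbb H_X(d)-m|\le C\sqrt n$.* By (19), for each $j\ge1$ there is a codebook $\mathcal C_j$ with excess distortion probability at most $2^{-j}$ and $\log|\mathcal C_j|\le m+C\sqrt n\,2^{j/2}$. Let $L$ be the first $j$ for which $\mathcal C_j$ covers $X$, and let $q(X)$ be a nearest point of $\mathcal C_L$. Since $\mathbb P[L\ge j]\le2^{1-j}$, the index $L$ is almost surely finite and $H(L)\le C$. Thus
$$
\mathbb H_X(d)\le H(L)+\mathbb E\log|\mathcal C_L|\le m+C\sqrt n.
$$

Conversely, let $q$ be any quantizer of finite entropy with $\|X-q(X)\|\le1$ a.s., and put $\imath=-\log P_{q(X)}(q(X))$. At most $e^{m-t}$ outputs have probability at least $e^{t-m}$, and the unit balls around them cover the event $\{\imath\le m-t\}$. By (20),
$$
\mathbb P[\imath\le m-t]\le\exp\Big(1-\frac{t}{C\sqrt n}\Big),\qquad t\ge0.
$$
Integrating over $t$ gives $H(q(X))=\mathbb E\imath\ge m-C\sqrt n$. This completes the proof of Theorem 3. ∎

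*Example.* Let $X$ be uniform on a convex body in $\mathbb R^n$. If $M$ balls of radius $r$ cover 1% of its volume, then $e^{C\sqrt n}M$ balls of the same radius cover 99%. The constant depends on neither the body nor the radius.

## V. The role of the rate-distortion function

### A. The convex envelope

Let $\breve{\mathbb H}_X$ denote the largest convex function on $(0,\infty)$ that does not exceed $\mathbb H_X$.

**Theorem 4.** *For every log-concave $X\in\mathbb R^n$ and every $d>0$,*
$$
\mathbb R_X(d)\le\breve{\mathbb H}_X(d)\le\mathbb R_X(d)+C\sqrt n\log(2n). \tag{22}
$$

*Proof.* The first inequality holds because $\mathbb R_X$ is convex and $\mathbb R_X\le\mathbb H_X$.

Fix $\lambda>0$ and use the channel (8). By (10) and the inequalities of Chebyshev and Markov,
$$
\mathbb P[J(X)>F(\lambda)+2\sqrt n]\le\tfrac12,\qquad
\mathbb P[\lambda\|X-Y\|^2>2n]\le\tfrac14.
$$
So there is an integer $1\le k\le2n$ for which the event
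$$
\mathcal E=\{J(X)\le F(\lambda)+2\sqrt n,\quad k-1\le\lambda\|X-Y\|^2\le k\}
$$
has probability at least $1/(8n)$.

On $\mathcal E$, the density in (8) is at most $e^a$, where $a=F(\lambda)+2\sqrt n-k+1$. Therefore
$$
\pi\{y:\lambda\|x-y\|^2\le k\}\ge e^{-a}\,\mathbb P[\mathcal E|X=x].
$$
In particular, $e^a\ge1/(8n)$. Draw $\lceil e^a\rceil\le9ne^a$ independent codewords from $\pi$. At distortion $d'=k/(\lambda n)$, they cover on average a probability of at least
$$
\mathbb E\big[1-e^{-\mathbb P[\mathcal E|X]}\big]\ge\frac1{16n}.
$$
The lower bound in (2) now gives
$$
\mathbb H_X(d')+\lambda nd'\le F(\lambda)+C\sqrt n\log(2n). \tag{23}
$$

Since $\mathbb H_X$ is nonnegative and nonincreasing,
$$
\breve{\mathbb H}_X(d)=\sup_{\lambda>0}\ \inf_{d'>0}\{\mathbb H_X(d')+\lambda n(d'-d)\}.
$$
Combining this with (23) and (9) proves (22). ∎

**Corollary 1.** *Let $X_1,X_2,\dots$ be a stationary process such that every $X^n=(X_1,\dots,X_n)$ is log-concave. Then $R(d)=\lim_n\frac1n\mathbb R_{X^n}(d)$ exists, and for all $d>0$ and $0<\epsilon<1$,*
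$$
\lim_{n\to\infty}R(n,d,\epsilon)=R(d),\qquad
R(n,d,\epsilon)\ge R(d)-\frac{C}{\sqrt n}\log\frac e{1-\epsilon}.
$$

*Proof.* Concatenating quantizers shows that
$$
\mathbb H_{X^{n+\ell}}\Big(\frac{nd_1+\ell d_2}{n+\ell}\Big)\le\mathbb H_{X^n}(d_1)+\mathbb H_{X^\ell}(d_2).
$$
Hence $h(d)=\lim_n\frac1n\mathbb H_{X^n}(d)=\inf_n\frac1n\mathbb H_{X^n}(d)$ exists. It is nonincreasing and midpoint convex, so it is convex. Thus $nh\le\breve{\mathbb H}_{X^n}\le\mathbb H_{X^n}$, and (22) shows that $\frac1n\mathbb R_{X^n}(d)\to h(d)$. Both claims follow from (2). ∎

Ergodicity is not required in Corollary 1.

### B. A linear gap

Without stationarity, time sharing within a block may be unavailable, and $\mathbb H_X$ can be far from convex.

**Theorem 5.** *There are a constant $c>0$ and, for all large $n$, a log-concave $X\in\mathbb R^n$ and a distortion $d\in[\frac12,2]$ with the following property. For each fixed $0<\epsilon<1$ and all sufficiently large $n$,*
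$$
\log M^\star(d,\epsilon)\ge\mathbb R_X(d)+cn.
$$

The source is a Gaussian vector perturbed by a random cubic form, as in the three-spin model of statistical physics. A code can exploit the perturbation at a certain positive rate, but gains almost nothing from it at much lower rates.

*Proof.* **Step 1: a cubic form.** For a symmetric tensor $T$ of order three, let $T_x$ be the symmetric matrix $T(x,\cdot,\cdot)$. There exist such tensors on $\mathbb R^n$ and a universal constant $K$ such that, uniformly in $x$,
$$
\|T_x\|_{\rm op}\le K\frac{\|x\|}{\sqrt n},\qquad\|T_x\|_F^2=(1+o(1))\|x\|^2. \tag{24}
$$
To see this, take an $n\times n\times n$ array of independent standard Gaussians, sum it over the six permutations of the indices, and divide by $\sqrt6\,n$. For unit vectors, $T(x,y,z)$ is Gaussian with variance at most $6/n^2$. A union bound over a net of size $e^{O(n)}$ gives the first property with high probability.

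For a unit vector $x$, we have $\mathbb E\|T_x\|_F^2=1+O(1/n)$, and $\|T_x\|_F$ is a $(\sqrt6/n)$-Lipschitz function of the array. It therefore deviates from its mean by more than $n^{-1/4}$ with probability at most $2e^{-n^{3/2}/12}$. A net argument for the quadratic form $\|T_x\|_F^2-\|x\|^2$ gives the second property.

Fix such a tensor. Below, $\alpha>0$ is a small constant, and constants implicit in $O(\cdot)$ do not depend on $\alpha$.

**Step 2: the source.** Let $G\sim\mathcal N(0,\mathsf I)$, and define
$$
\zeta(w)=T_ww-\mathbb E[T_GG],\qquad\phi(w)=w+\alpha\zeta(w).
$$
On the ball $\|w\|\le4\sqrt n$, (24) gives $\|\phi(w)-w\|=O(\alpha\sqrt n)$, and $\nabla\phi=\mathsf I+2\alpha T_w$ is within $O(\alpha)$ of $\mathsf I$ in operator norm. For small $\alpha$, the contraction principle shows that $\phi$ is injective on this ball and that its image contains the ball of radius $3\sqrt n$.

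Let $X$ have the law of $\phi(G)$ conditioned on $\{\|G\|\le4\sqrt n,\ \|\phi(G)\|\le3\sqrt n\}$. This event contains $\{\|G\|\le2\sqrt n\}$, so its complement has exponentially small probability.

The vector $X$ has density $e^{-V}$ on the ball of radius $3\sqrt n$, where
$$
\widetilde V(w):=V(\phi(w))=\tfrac12\|w\|^2+\log\det(\mathsf I+2\alpha T_w)+\text{const}.
$$
By (24), the log-determinant has gradient of norm $O(\alpha\sqrt n)$ and Hessian of operator norm $O(\alpha^2)$. In particular, $\|\nabla V\|=O(\sqrt n)$. The chain rule gives
$$
\nabla\phi^{\mathsf T}\,\nabla^2V\,\nabla\phi=\nabla^2\widetilde V-2\alpha T_{\nabla V}\succeq(1-O(\alpha))\,\mathsf I.
$$
Thus $X$ is log-concave for small $\alpha$.

**Step 3: moments.** Put $\sigma^2=1+2\alpha^2$. For $\|\theta\|\le\sqrt n$, a Gaussian integration and (24) give
$$
\begin{aligned}
\Lambda(\theta)&:=\log\mathbb E\,e^{\langle\theta,\phi(G)\rangle}\\
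&=\tfrac12\theta^{\mathsf T}(\mathsf I-2\alpha T_\theta)^{-1}\theta-\tfrac12\log\det(\mathsf I-2\alpha T_\theta)-\alpha\operatorname{tr}T_\theta\\
&=\frac{\sigma^2+o(1)}2\|\theta\|^2+\alpha T(\theta,\theta,\theta)
+O\Big(\frac{\alpha^3\|\theta\|^3}{\sqrt n}+\frac{\|\theta\|^4}{n}\Big).
\end{aligned}\tag{25}
$$
The vector $\phi(G)$ has mean zero and covariance $(\sigma^2+o(1))\mathsf I$.

Write $\zeta=\zeta(G)$. Terms odd in $G$ have mean zero, so
$$
\mathbb E\,T(\phi(G),\phi(G),\phi(G))=3\alpha\,\mathbb E\|\zeta\|^2+\alpha^3\,\mathbb E\,T(\zeta,\zeta,\zeta).
$$
By (24), $\mathbb E\|\zeta\|^2=(2+o(1))n$ and $|\mathbb E\,T(\zeta,\zeta,\zeta)|\le Kn^{-1/2}\,\mathbb E\|\zeta\|^3=O(n)$. The conditioning that defines $X$ changes these moments by exponentially small amounts. Hence, for $0<s\le\frac13$,
$$
\frac1n\mathbb E\Lambda(sX)=\frac{\sigma^4s^2}{2}+6\alpha^2s^3+O(\alpha^3s^3+s^4)+o(1). \tag{26}
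$$

**Step 4: an upper bound on $\mathbb R_X$.** Given $X=x$, let $W$ have density $e^{s\langle x,\phi(w)\rangle-\Lambda(sx)}$ with respect to $P_G$. Put $\kappa=D(P_W\|P_G)$. Then
$$
I(X;W)=s\,\mathbb E\langle X,\phi(W)\rangle-\mathbb E\Lambda(sX)-\kappa. \tag{27}
$$
Given $X$, the vector $W$ is Gaussian, with covariance at most $2\mathsf I$ and mean of norm at most $2\sqrt n$. So $\mathbb E\|W\|^6=O(n^3)$.

By Talagrand's transportation inequality [18], $W$ and $G$ can be coupled so that $\mathbb E\|W-G\|^2\le2\kappa$. The gradient of $\|\phi(w)\|^2$ has norm $O(\sqrt n+\|w\|^3/n)$. The Cauchy–Schwarz inequality therefore gives
$$
\mathbb E\|\phi(W)\|^2\le(\sigma^2+o(1))n+C\sqrt{n\kappa}. \tag{28}
$$

Take $Y=\sigma^2s\,\phi(W)$, and put $\lambda_0=1/(2\sigma^2)$ and $B=\mathbb E\|X\|^2-\mathbb E\|X-Y\|^2$. Then
$$
\lambda_0B=s\,\mathbb E\langle X,\phi(W)\rangle-\tfrac12\sigma^2s^2\,\mathbb E\|\phi(W)\|^2.
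$$
Combine this with (26)–(28), and use $Cs^2\sqrt{n\kappa}-\kappa\le C^2s^4n/4$. The result is
$$
I(X;Y)-\lambda_0B\le\big(-6\alpha^2s^3+O(\alpha^3s^3+s^4)+o(1)\big)\,n.
$$
Choose $s=\alpha^3$, and fix $\alpha$ small enough that the right side is at most $-\eta n$ for large $n$, where $\eta=\alpha^{11}$.

It follows that $B\ge\eta n$. Also $B\le\mathbb E\|X\|^2\le2n$, so $I(X;Y)\le(\lambda_0-\eta/2)B$. For $0<\rho\le\eta$, use this channel with probability $\rho n/B$, independently of $X$, and output $0$ otherwise. At the distortion $d=\frac1n\mathbb E\|X\|^2-\rho$, this gives
$$
\mathbb R_X(d)\le(\lambda_0-\eta/2)\,\rho n. \tag{29}
$$

**Step 5: a lower bound on $M^\star$.** The mean of $X$ is exponentially small and its covariance is bounded. By (6), $\|X\|^2\ge\mathbb E\|X\|^2-n^{2/3}$ with probability $1-o(1)$. On this event, $\|X-y\|^2\le nd$ implies
$$
2\langle X,y\rangle\ge\|y\|^2+t^2,\qquad t^2:=\rho n-n^{2/3}.
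$$
Then $y\ne0$ and $\langle X,y/\|y\|\rangle\ge t$.

For a unit vector $v$, Chernoff's bound and (25) with $\theta=tv/\sigma^2$ give
$$
\mathbb P[\langle X,v\rangle\ge t]\le\exp\big(-\lambda_0\rho n+C\rho^{3/2}n+o(n)\big).
$$
A union bound over the codewords shows that, for each fixed $\epsilon<1$,
$$
\log M^\star(d,\epsilon)\ge(\lambda_0-C\sqrt\rho\,)\,\rho n-o(n).
$$
Fix $\rho\le\eta$ with $C\sqrt\rho\le\eta/4$. Comparison with (29) proves the theorem with $c=\eta\rho/5$. ∎

## VI. Conclusion

Log-concavity alone confines the dependence of the minimum description length on the excess distortion probability to a window of order $\sqrt n$, at every distortion (Theorem 3). It also bounds the informational dispersion by 2 nats² per sample (Theorem 2). The window is centered at the $d$-entropy. Shannon's rate-distortion function describes the convex envelope of that center (Theorem 4), and can be far from the center itself (Theorem 5).

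These results determine the optimal order of the second-order term over the class of log-concave sources. They do not identify its coefficient for a particular source, and the constants have not been optimized. The factor $1/\sqrt\epsilon$ in (2) has the same Chebyshev form as in [6]; we do not know whether it can be replaced by a logarithm.

## Appendix: Proof of Lemma 2

The argument is that of [11], [12]. It uses the Stein kernel introduced by Fathi [19].

Convolve the law of $Z$ with a narrow Gaussian, restrict it to a large ball, and recenter it. Since $\xi$ is smooth and compactly supported, both sides of the claimed inequality converge under this approximation. So we may assume that $Z$ is centered and has density $e^{-V}$ on a ball, where $V$ is convex and smooth with bounded derivatives of all orders.

Under these assumptions there is a smooth convex function $\psi$ on $\mathbb R^n$ with the following properties [20], [21]. The measure $\nu=e^{-\psi}dx$ is a probability measure, $\nabla\psi$ transports $\nu$ to the law of $Z$, and $\mathsf H=\nabla^2\psi$ is positive definite and satisfies
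$$
\log\det\mathsf H=V(\nabla\psi)-\psi. \tag{30}
$$
Moreover, $\mathsf H$ is bounded [21, Th. 1].

Integration by parts gives $\int\mathsf H\,d\nu=A$ and
$$
\mathbb E\langle Z,\xi(Z)\rangle=\int\operatorname{tr}\big(\mathsf H\,(\nabla\xi)(\nabla\psi)\big)\,d\nu.
$$
By Cauchy–Schwarz, it suffices to prove
$$
\int\|\mathsf H\|_F^2\,d\nu\le2\|A\|_F^2. \tag{31}
$$

Define
$$
\Gamma(u,v)=\langle\mathsf H^{-1}\nabla u,\nabla v\rangle,\qquad
Lu=\operatorname{tr}(\mathsf H^{-1}\nabla^2u)-\langle(\nabla V)(\nabla\psi),\nabla u\rangle.
$$
Differentiating (30) once shows that $\int v\,Lu\,d\nu=-\int\Gamma(u,v)\,d\nu$ for compactly supported Lipschitz $v$. Differentiating it twice gives
$$
L\mathsf H=\mathsf B+\mathsf H\,(\nabla^2V)(\nabla\psi)\,\mathsf H-\mathsf H,\qquad
\mathsf B_{ab}=\operatorname{tr}(\mathsf H^{-1}\partial_a\mathsf H\,\mathsf H^{-1}\partial_b\mathsf H).
$$

Put $\gamma=\sum_{a,b}\Gamma(\mathsf H_{ab},\mathsf H_{ab})$. At a given point, choose orthonormal coordinates in which $\mathsf H$ is diagonal, with entries $h_i$. The third derivatives $\psi_{ijk}$ are symmetric, so
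$$
\operatorname{tr}(\mathsf H\mathsf B)
=\sum_{i,j,k}\psi_{ijk}^2\frac{h_i^2+h_j^2+h_k^2}{3h_ih_jh_k}
\ge\sum_{i,j,k}\psi_{ijk}^2\frac{h_ih_j+h_jh_k+h_kh_i}{3h_ih_jh_k}=\gamma.
$$
Since $V$ is convex, it follows that
$$
\tfrac12L\|\mathsf H\|_F^2=\gamma+\operatorname{tr}(\mathsf H\,L\mathsf H)\ge2\gamma-\|\mathsf H\|_F^2. \tag{32}
$$

To integrate (32), use the compactly supported functions $\chi_k=(1-(\psi-\min\psi)/k)_+$, which increase to $1$. Since $L\psi$ is bounded,
$$
\int\Gamma(\chi_k,\chi_k)\,d\nu=\frac1k\int\chi_k\,L\psi\,d\nu=O(1/k).
$$
Multiply (32) by $\chi_k^2$, integrate by parts, and use the boundedness of $\mathsf H$:
$$
2\int\chi_k^2\gamma\,d\nu\le\int\|\mathsf H\|_F^2\,d\nu+O(k^{-1/2})\Big(\int\chi_k^2\gamma\,d\nu\Big)^{1/2}.
$$
Letting $k\to\infty$ yields $2\int\gamma\,d\nu\le\int\|\mathsf H\|_F^2\,d\nu$.

Finally, the Brascamp–Lieb inequality [22] states that $\operatorname{Var}_\nu[u]\le\int\Gamma(u,u)\,d\nu$. Applied to each entry of $\mathsf H$, it gives
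$$
\int\|\mathsf H\|_F^2\,d\nu-\|A\|_F^2\le\int\gamma\,d\nu\le\frac12\int\|\mathsf H\|_F^2\,d\nu,
$$
which is (31). ∎
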